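\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\DeclareMathOperator*{\osc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{propo}{Proposition}[section]

\begin{document}

\title{A short proof of the continuity of solutions to the anisotropic
$N$-Laplacian with $L^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Savchenko, Skrypnik and Yevgenieva that
bounded weak solutions of equations modelled on
$$-\sum_{i=1}^N\big(|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}=f\in L^1(\Omega),
\qquad p_i>1,\quad \sum_{i=1}^N\frac1{p_i}=1,$$
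are continuous whenever
$$\lim_{\rho\to0}\,\sup_{x\in\Omega}\int_0^\rho
\Big(\int_{B_r(x)}|f|\,dy\Big)^{\frac1{N-1}}\frac{dr}{r}=0.$$
The proof combines a Morrey-type inequality on the faces of boxes with a single
truncation of the solution. It does not use the assumption that $u$ is bounded.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^N$, $N\geqslant2$, be open and bounded. This note
concerns the equation
\begin{equation}\label{eq}
-\sum_{i=1}^N\big(a_i(x,\nabla u)\big)_{x_i}=f(x)\quad\text{in }\Omega,
\qquad f\in L^1(\Omega).
\end{equation}
The functions $a_i:\Omega\times\mathbb R^N\to\mathbb R$ are measurable and, for
some $K_1,K_2>0$,
\begin{equation}\label{structure}
\begin{cases}
\sum\limits_{i=1}^N a_i(x,\xi)\,\xi_i\geqslant K_1\sum\limits_{i=1}^N|\xi_i|^{p_i},
\qquad 1<p_1\leqslant\dots\leqslant p_N,\quad\sum\limits_{i=1}^N\frac1{p_i}=1,\\[2mm]
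|a_i(x,\xi)|\leqslant K_2\Big(\sum\limits_{j=1}^N|\xi_j|^{p_j}\Big)^{1-\frac1{p_i}},
\qquad i=1,\dots,N.
\end{cases}
\end{equation}

For isotropic equations of $p$-Laplace type, Kilpel\"ainen and Mal\'y
\cite{KM92,KM94} showed that solutions are controlled pointwise by the Wolff
potential of the right-hand side. Other proofs were given in \cite{TW,KK}. When
$p=N$, this potential is
\begin{equation*}
\mathcal W^{|f|}_{1,N}(x,\rho):=\int_0^\rho
\Big(\int_{B_r(x)}|f|\,dy\Big)^{\frac1{N-1}}\frac{dr}{r}.
\end{equation*}
Here $f=0$ outside $\Omega$, and $B_r(x)$ is the open cube with centre $x$ and
edge $2r$. Using balls instead would not change hypothesis \eqref{wolff} below.

Much less is known for anisotropic equations with measurable coefficients.
Solutions can be unbounded for general exponents \cite{Gia}, and H\"older
continuity has been obtained for special or nearly equal exponents; see, for
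instance, \cite{LS,DGV}. In the limiting case $\sum_i1/p_i=1$, Ciani, Henriques
and Skrypnik \cite{CHS} proved continuity for $f=0$. Savchenko, Skrypnik and
Yevgenieva \cite{SSY} extended this to all $f$ whose Wolff potential tends to
zero uniformly. Their proof, the only one we know of, adapts the
Kilpel\"ainen--Mal\'y iteration to intrinsically scaled cubes and leads to a
reduction of oscillation, which is then iterated. Our purpose is to give a
direct proof.

We use the spaces of \cite{SSY}: $W^{1,\boldsymbol p}(\Omega)$ and
$W^{1,\boldsymbol p}_0(\Omega)$ consist of the functions $u$ in $W^{1,1}(\Omega)$
and $W^{1,1}_0(\Omega)$, respectively, with $u_{x_i}\in L^{p_i}(\Omega)$ for all
$i$. We also write
$$\mathcal W^{|f|}_{1,N}(\rho):=\sup_{x\in\Omega}\mathcal W^{|f|}_{1,N}(x,\rho).$$

\begin{definition}
A weak solution of \eqref{eq}--\eqref{structure} is a function
$u\in W^{1,\boldsymbol p}(\Omega)$ such that
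\begin{equation}\label{weak}
\sum_{i=1}^N\int_\Omega a_i(x,\nabla u)\,\varphi_{x_i}\,dx=\int_\Omega f\varphi\,dx
\end{equation}
for all nonnegative $\varphi\in W^{1,\boldsymbol p}_0(\Omega)\cap L^\infty(\Omega)$.
\end{definition}

\begin{theorem}\label{main}
If
\begin{equation}\label{wolff}
\lim_{\rho\to0}\mathcal W^{|f|}_{1,N}(\rho)=0,
\end{equation}
then every weak solution of \eqref{eq}--\eqref{structure} has a representative
in $C(\Omega)$.
\end{theorem}

\begin{remark}
For $u\in L^\infty(\Omega)$ this is \cite[Theorem~1.1]{SSY}. None of our
constants depends on $\sup|u|$ or on $K_2$. The upper bound in \eqref{structure}
serves only to make the left-hand side of \eqref{weak} finite.
\end{remark}

The idea of the proof is as follows. Suppose that $u\leqslant k$ on the boundary
of a box $Q$. Then $\varphi=\min\{(u-k)_+,\delta\}$ is a test function in $Q$,
with no cut-off, and its energy is at most $K_1^{-1}\delta\int_Q|f|$. On a
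coordinate hyperplane the exponents are supercritical, because
$\sum_{j\ne i}1/p_j<1$. As a result, the energy controls $\varphi^N$ pointwise
on the boundaries of many smaller boxes. If $\delta^{N-1}$ is a large multiple
of $\int_Q|f|$, then $\varphi<\delta$ on these boundaries, that is, $u<k+\delta$.
We can now repeat the step, and the increments $\delta$ add up to the Wolff
potential. The same hyperplane estimate provides a first box on whose boundary
$u$ is almost constant. Thus we need no Caccioppoli inequality, no alternatives,
no implicitly defined levels, no intrinsic scaling and no iteration of the
oscillation.

The ingredients have a long history. Combining an estimate on well-chosen
spheres with a maximum principle is Lebesgue's method \cite{Leb}. See
\cite{Geh,Man} for higher dimensions, \cite{KO} for a version with an
approximate maximum principle, and \cite{LR} for an application to gradients of
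solutions of planar anisotropic equations. In nonlinear potential theory the
range $p>N-1$, where such estimates on spheres hold, was treated before the
general one \cite{LM,KM92}. Energy bounds for truncations are standard for $L^1$
data \cite{BG}, and raising the level along shrinking neighbourhoods of a point
is the scheme of \cite{KM94}, also followed in \cite{SSY}. The point of this
note is that Lemma~\ref{faces}, whose constant does not depend on the shape of
the box, allows one to combine these ideas for \eqref{eq}.

Section~2 contains the hyperplane estimate, Section~3 the oscillation bound, and
Section~4 the conclusion of the proof.

\section{Preliminaries}

Given $\ell_1,\dots,\ell_N>0$, consider the homothetic boxes
$$Q_t(y):=\{x:\ |x_i-y_i|<t\ell_i,\ i=1,\dots,N\},\qquad t>0.$$
Functions $\varphi\in W^{1,\boldsymbol p}_0(Q_t(y))$ are extended by zero, and
their energy is
$$\mathcal E(\varphi):=\sum_{i=1}^N\int_{\mathbb R^N}|\varphi_{x_i}|^{p_i}\,dx.$$
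Inequalities on the boundary of a box refer to traces and hold a.e.\ with
respect to surface measure. We use two standard facts about
$v\in W^{1,1}(Q_t(y))$. First, if $v\leqslant k$ on $\partial Q_t(y)$, then
$(v-k)_+\in W^{1,1}_0(Q_t(y))$. Second, for a.e.\ $s\in(0,t)$ the trace of $v$
on $\partial Q_s(y)$ is the restriction of $v$. The exceptional values of $s$
are always discarded.

The first lemma is a special case of the classical anisotropic multiplicative
inequalities (see \cite{BIN}). We prove it by the usual averaging over shrinking
boxes.

\begin{lemma}\label{morrey}
Let $n\geqslant1$ and $q_0,\dots,q_n\in(1,\infty)$ with $\sum_{j=0}^n1/q_j=1$.
Then every $g\in C^1_0(\mathbb R^n)$ satisfies
$$\max|g|\leqslant(1+nq_0)
\Big(\|g\|_{q_0}\prod_{j=1}^n\|g_{x_j}\|_{q_j}\Big)^{\frac1{n+1}}.$$
\end{lemma}

\begin{proof}
It suffices to estimate $|g(0)|$ when $g\not\equiv0$. The numbers
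$A_0:=\|g\|_{q_0}$ and $A_j:=\|g_{x_j}\|_{q_j}$ are then positive. Put
$$P:=(A_0A_1\cdots A_n)^{\frac1{n+1}},\quad V:=\Big(\frac{A_0}{P}\Big)^{q_0},
\quad\sigma:=\frac1{nq_0},\quad h_j(s):=\frac{P}{A_j}\,(sV)^{\frac1{q_j}}s^\sigma .$$
The box $\prod_{j=1}^n(0,h_j(s))$ has volume
$\frac{A_0}{P}(sV)^{1-1/q_0}s^{1/q_0}=sV$. The mean of $g$ over it is
$$m(s):=\int_{(0,1)^n}g\big(h_1(s)z_1,\dots,h_n(s)z_n\big)\,dz,$$
and $m(s)\to g(0)$ as $s\to0$. H\"older's inequality gives
$|m(1)|\leqslant V^{-1/q_0}A_0=P$ and
$$|m'(s)|\leqslant\sum_{j=1}^nh_j'(s)\,(sV)^{-\frac1{q_j}}A_j
=Ps^{\sigma-1}\sum_{j=1}^n\Big(\frac1{q_j}+\sigma\Big)=Ps^{\sigma-1}.$$
Integrating over $(0,1)$, we get $|g(0)|\leqslant P+P/\sigma$.
\end{proof}

The second lemma says that a function of small energy is small on the boundaries
of many boxes.

\begin{lemma}\label{faces}
There is a constant $c_0$, depending only on $N$ and $p_N$, with the following
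property. If $\varphi\in W^{1,\boldsymbol p}_0(Q_t(y))$, $\delta>0$ and
$$c_0\,\mathcal E(\varphi)\leqslant\delta^N,$$
then $|\varphi|<\delta$ on $\partial Q_s(y)$ for all $s$ in a set
$G\subset(\frac t4,\frac t2)$ of measure $|G|\geqslant\frac t8$.
\end{lemma}

\begin{proof}
After translating and replacing $\ell_i$ by $t\ell_i$, we may assume that $y=0$
and $t=1$. Write $Q_s=Q_s(0)$. For $\psi\in C^1_0(Q_2)$, let $M_i(\tau)$ be the
maximum of $|\psi|$ on the hyperplane $\{x_i=\tau\}$. Apply Lemma~\ref{morrey}
on this hyperplane, with $n=N-1$, $q_0=p_i$ and the remaining exponents $p_j$,
$j\ne i$. Raising to the power $N$, integrating in $\tau$ and using H\"older's
inequality with exponents $p_1,\dots,p_N$, we find
$$\int_{\mathbb R}M_i(\tau)^N\,d\tau
\leqslant(Np_N)^N\,\|\psi\|_{p_i}\prod_{j\ne i}\|\psi_{x_j}\|_{p_j}
\leqslant4\ell_i\,(Np_N)^N\,\mathcal E(\psi).$$
The norms are taken over $\mathbb R^N$. In the last step we used the
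one-dimensional Poincar\'e inequality
$\|\psi\|_{p_i}\leqslant4\ell_i\|\psi_{x_i}\|_{p_i}$, the bounds
$\|\psi_{x_j}\|_{p_j}\leqslant\mathcal E(\psi)^{1/p_j}$, and $\sum_j1/p_j=1$.
The faces of $Q_s$ lie in the hyperplanes $\{x_i=\pm s\ell_i\}$, so
\begin{equation}\label{slices}
\int_0^1\max_{\partial Q_s}|\psi|^N\,ds
\leqslant\sum_{i=1}^N\int_{-1}^1M_i(s\ell_i)^N\,ds
\leqslant\frac{c_0}{8}\,\mathcal E(\psi),\qquad c_0:=32N(Np_N)^N.
\end{equation}

Now take mollifications $\psi_m\in C^1_0(Q_2)$ of $\varphi$, so that
$\psi_m\to\varphi$ a.e.\ and $\mathcal E(\psi_m)\leqslant\mathcal E(\varphi)$.
Put $\Phi(s):=\liminf_{m}\max_{\partial Q_s}|\psi_m|$. By Fubini's theorem,
$|\varphi|\leqslant\Phi(s)$ on $\partial Q_s$ for a.e.\ $s\in(0,1)$. By
\eqref{slices} and Fatou's lemma, $\int_0^1\Phi^N ds\leqslant\delta^N/8$. Hence
the set $\{s\in(0,1):\Phi(s)\geqslant\delta\}$ has measure at most $\frac18$,
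while the interval $(\frac14,\frac12)$ has length $\frac14$.
\end{proof}

\section{Oscillation Estimates}

Throughout this section $u$ is a weak solution of
\eqref{eq}--\eqref{structure}. Fix $x_0\in\Omega$ and $\rho\in(0,1]$ with
$B_{5\rho}(x_0)\subset\Omega$, and choose
$$\ell_i:=\rho^{\frac{p_N}{p_i}},\qquad i=1,\dots,N.$$
The shape of the boxes stays fixed from now on. Since $\ell_i\leqslant\rho$ and
$\ell_1\cdots\ell_N=\rho^{p_N}$, we have
\begin{equation}\label{boxes}
Q_t(y)\subset B_{t\rho}(y),\qquad|Q_t(y)|=(2t)^N\ell_i^{p_i},\quad i=1,\dots,N.
\end{equation}
Set
$$\theta(\rho):=\sum_{i=1}^N\|u_{x_i}\|_{L^{p_i}(B_{5\rho}(x_0))},\qquad
C:=\frac1{\log2}\Big(\frac{c_0}{K_1}\Big)^{\frac1{N-1}}.$$

\begin{propo}\label{oscillation}
There is $C_*\geqslant1$, depending only on $N$ and $p_N$, such that if
$\varepsilon\in(0,1)$ and $C_*\theta(\rho)\leqslant\varepsilon^N$, then
$$\osc_{Q_1(x_0)}u\leqslant2\varepsilon+2C\,\mathcal W^{|f|}_{1,N}(6\rho).$$
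\end{propo}

We pass a boundary bound to smaller boxes in Section~3.1, follow it down to the
centre in Section~3.2, and find the first box in Section~3.3.

\subsection{Local Energy Estimate}

For a given point $y$, define the nondecreasing function
$$F(t):=\Big(\frac{c_0}{K_1}\int_{B_{t\rho}(y)}|f|\,dx\Big)^{\frac1{N-1}}.$$
The equation is tested only in the following lemma.

\begin{lemma}\label{step}
Let $Q_t(y)\subset\Omega$, let $u\leqslant k$ on $\partial Q_t(y)$, and let
$\delta>F(t)$. Then $u\leqslant k+\delta$ on $\partial Q_s(y)$ for all $s$ in a
set $G\subset(\frac t4,\frac t2)$ with $|G|\geqslant\frac t8$.
\end{lemma}

\begin{proof}
Let $\varphi:=\min\{(u-k)_+,\delta\}$ in $Q_t(y)$ and $\varphi:=0$ elsewhere.
Then $\varphi\in W^{1,\boldsymbol p}_0(Q_t(y))$ and
$0\leqslant\varphi\leqslant\delta$, so $\varphi$ is admissible in \eqref{weak}.
Almost everywhere, $\nabla\varphi$ equals $\nabla u$ on
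$Q_t(y)\cap\{k<u<k+\delta\}$ and vanishes outside this set. Therefore
$$K_1\,\mathcal E(\varphi)
\leqslant\sum_{i=1}^N\int_\Omega a_i(x,\nabla u)\,\varphi_{x_i}\,dx
=\int_\Omega f\varphi\,dx\leqslant\delta\int_{B_{t\rho}(y)}|f|\,dx .$$
Thus $c_0\,\mathcal E(\varphi)\leqslant\delta F(t)^{N-1}\leqslant\delta^N$, and
Lemma~\ref{faces} applies. It remains to note that, in $Q_t(y)$, the inequality
$\varphi<\delta$ means $u<k+\delta$.
\end{proof}

\subsection{Upper Bound of $u$}

\begin{lemma}\label{centre}
Let $y$ be a Lebesgue point of $u$, let $Q_t(y)\subset\Omega$, and let
$u\leqslant k$ on $\partial Q_t(y)$. Then
$$u(y)\leqslant k+C\,\mathcal W^{|f|}_{1,N}(y,2t\rho).$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Fix $\eta>0$ and start from
$t_0:=t$, $k_0:=k$. If $u\leqslant k_j$ on $\partial Q_{t_j}(y)$, put
$$k_{j+1}:=k_j+F(t_j)+2^{-j-1}\eta .$$
Lemma~\ref{step} gives a set $G_j\subset(t_j/4,t_j/2)$ with
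$|G_j|\geqslant t_j/8$ such that $u\leqslant k_{j+1}$ on $\partial Q_s(y)$ for
all $s\in G_j$. Pick any $t_{j+1}\in G_j$ and continue.

The intervals $(t_j,2t_j)$ are disjoint and $F$ is nondecreasing, so
$$\sum_{j=0}^\infty F(t_j)\leqslant\frac1{\log2}\int_0^{2t}F(s)\,\frac{ds}{s}
=C\,\mathcal W^{|f|}_{1,N}(y,2t\rho).$$
Hence no level $k_j$ exceeds
$L:=k+\eta+C\,\mathcal W^{|f|}_{1,N}(y,2t\rho)$. In particular, $u\leqslant L$
a.e.\ on the set $S_j:=\bigcup_{s\in G_j}\partial Q_s(y)\subset Q_{t_j}(y)$,
whose measure is
$$|S_j|=N|Q_1(y)|\int_{G_j}s^{N-1}\,ds\geqslant4^{-N}|Q_{t_j}(y)|.$$
The boxes $Q_{t_j}(y)$ have a fixed shape and shrink to the Lebesgue point $y$.
It follows that
$$u(y)-L\leqslant\frac1{|S_j|}\int_{S_j}|u(y)-u|\,dx
\leqslant\frac{4^N}{|Q_{t_j}(y)|}\int_{Q_{t_j}(y)}|u(y)-u|\,dx\longrightarrow0 .$$
Letting $\eta\to0$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{oscillation}}

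Let $Q:=Q_5(x_0)$ and let $k$ be the mean of $u$ over $Q$. Below, $\gamma$
denotes constants depending only on $N$ and $p_N$. The $L^1$ Poincar\'e
inequality, rescaled from a cube to $Q$, together with H\"older's inequality and
\eqref{boxes}, gives
$$\frac1{|Q|}\int_Q|u-k|\,dx
\leqslant\gamma\sum_{i=1}^N\frac{\ell_i}{|Q|}\int_Q|u_{x_i}|\,dx
\leqslant\gamma\sum_{i=1}^N\ell_i\,|Q|^{-\frac1{p_i}}\|u_{x_i}\|_{L^{p_i}(Q)}
\leqslant\gamma\,\theta(\rho).$$
Take $\zeta\in C^1_0(Q)$ with $0\leqslant\zeta\leqslant1$, $\zeta=1$ on
$Q_4(x_0)$ and $|\zeta_{x_i}|\leqslant2/\ell_i$, and put
$$w:=\min\{|u-k|,1\}.$$
Then $|w_{x_i}|\leqslant|u_{x_i}|$ and $w^{p_i}\leqslant|u-k|$, while
$|\zeta_{x_i}|^{p_i}\leqslant\gamma/|Q|$ by \eqref{boxes}. The hypothesis of the
proposition implies $\theta(\rho)\leqslant1$, so
$$\mathcal E(\zeta w)\leqslant\gamma\sum_{i=1}^N\int_Q|u_{x_i}|^{p_i}\,dx
+\frac{\gamma}{|Q|}\int_Q|u-k|\,dx\leqslant\gamma_1\,\theta(\rho)$$
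with $\gamma_1=\gamma_1(N,p_N)\geqslant1$. We choose $C_*:=c_0\gamma_1$, so that
$c_0\,\mathcal E(\zeta w)\leqslant\varepsilon^N$.

Let $y\in Q_1(x_0)$ be a Lebesgue point of $u$. Since $Q\subset Q_6(y)$, we can
apply Lemma~\ref{faces} to $\zeta w$ in $Q_6(y)$. Since $\zeta=1$ on $Q_3(y)$
and $\varepsilon<1$, we obtain $t\in(\frac32,3)$ such that
$$|u-k|<\varepsilon\quad\text{on }\partial Q_t(y).$$
The function $-u$ solves an equation of the form
\eqref{eq}--\eqref{structure}, with coefficients $-a_i(x,-\xi)$, right-hand side
$-f$ and the same constants. Lemma~\ref{centre}, applied to $u$ and to $-u$,
therefore yields
$$|u(y)-k|\leqslant\varepsilon+C\,\mathcal W^{|f|}_{1,N}(6\rho).$$
This holds for a.e.\ $y\in Q_1(x_0)$ with the same $k$, which proves the
proposition.\qed

\section{Continuity of Solutions, Proof of Theorem \ref{main}}

Let $x_0\in\Omega$ and $\varepsilon\in(0,1)$. As $\rho\to0$, we have
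$\theta(\rho)\to0$ because $u_{x_i}\in L^{p_i}(\Omega)$, and
$\mathcal W^{|f|}_{1,N}(6\rho)\to0$ by \eqref{wolff}. One application of
Proposition~\ref{oscillation}, with $\rho$ small enough, gives an open
neighbourhood of $x_0$ on which the essential oscillation of $u$ is at most
$3\varepsilon$. Thus
\begin{equation}\label{vanish}
\lim_{r\to0}\,\osc_{B_r(x_0)}u=0\qquad\text{for every }x_0\in\Omega .
\end{equation}
Define $\bar u(x):=\lim_{r\to0}\esssup_{B_r(x)}u$. By \eqref{vanish}, $\bar u$ is
finite and agrees with $u$ at all Lebesgue points. On any open subset of
$\Omega$, the values of $\bar u$ lie between the essential infimum and the
essential supremum of $u$ over that subset. Hence \eqref{vanish} shows that
$\bar u\in C(\Omega)$.\qed

\end{document}
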